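\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title{Signs of sensitivity in chemical reaction networks:\\
a structural criterion and its undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can speeding up a given reaction ever lower a given concentration? We study
this question for unknown reaction rates, along transients and in periodic
regimes. For networks with feeds we give a necessary and sufficient condition
in terms of the stoichiometry. It covers large perturbations and knockouts,
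and it is the same for general monotone kinetics as for mass action with
time-dependent coefficients. Our main result is that \emph{no algorithm can
decide this condition}. This holds already for networks of 56 metabolites,
built from feeds, first order reactions and seven bimolecular annihilations.
These networks are contractive, and their steady-state response is positive
for every strictly monotone kinetics. Nevertheless the sign of their mean
response on a globally attracting periodic solution is undecidable. We deduce
undecidability for autonomous mass action networks with arbitrary rate
constants. For monomolecular networks, in contrast, the condition can be
decided in polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}

The reactions of a metabolic network are usually much better known than their
rates. Structural sensitivity analysis therefore asks what the stoichiometry
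alone predicts when one reaction is perturbed. The most useful prediction is
a sign. An experimenter who overexpresses an enzyme, or knocks it out, wants
to know whether a product will go up or down.

We briefly recall previous work. Mochizuki and Fiedler \cite{MF15,FM15}
began to classify the steady-state responses which vanish for all kinetics.
Brehm and Fiedler \cite{BF18} completed this classification for regular
multimolecular networks, in terms of child selections, and gave a fast
algorithm. See \cite{KTV26} for the relation to layered mixed matrices. The
paper \cite{BF18} points out three limits of its theory: it does not determine
signs, it excludes time-periodic and chaotic responses, and it does not cover
mass action. It also proposes to control a network through enzymes supplied by
a second network. In that setting the rates generally depend on time, and
signs are essential.

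At steady states, signs have been treated by Giordano et al.\ \cite{Gio16},
with an exponential algorithm, and by Vassena \cite{Vas21}, in terms of
network structures. Time-dependent responses can be computed for given
kinetics \cite{IS03,NAS07}. For unknown kinetics, the main tool is the theory
of monotone systems \cite{AS03}, which gives sufficient conditions by
invariant cones. Duvall \cite{Duv24} gives a procedure which searches for such
cones, and \cite{CCS26} gives computable sufficient conditions for the
comparison of stochastic networks. One may hope to complete these results to a
finite structural test for the sign of a response. We show that there is no
such test.

Our notation follows \cite{BF18}. A network consists of metabolites
$X_1,\dots,X_M$ and finitely many reactions
\begin{equation}
 j:\quad \sum_m y^j_m X_m\ \longrightarrow\ \sum_m \bar y^j_m X_m
\end{equation}
with nonnegative rational coefficients. The columns of the stoichiometric
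matrix $S$ are $S^j=\bar y^j-y^j$. If $y^j_m>0$ we write $m\vdash j$, and call
$m$ an \emph{input} of $j$, and $j$ a \emph{child} of $m$. The reactions
$0\to X_m$ and $X_m\to0$ are the \emph{feed} and the \emph{exit} of $X_m$.
Concentrations evolve by
\begin{equation}\label{eq:ode}
 \dot x=S\,r(t,x),\qquad x>0.
\end{equation}
We assume that the rates $r_j\ge0$ and their partial derivatives
$r_{jm}=\partial_{x_m}r_j$ are continuous, and that $r_{jm}=0$ unless
$m\vdash j$. The kinetics $r$ is \emph{monotone} if $r_{jm}\ge0$, and
\emph{strictly monotone} if $r_{jm}>0$ for all $m\vdash j$. One example is
\emph{modulated mass action},
\begin{equation}\label{eq:ma}
 r_j(t,x)=k_j(t)\,x^{y^j},
\end{equation}
with smooth positive coefficients $k_j$, for instance enzyme levels.

An \emph{enhancement} of reaction $j^*$ replaces $r$ by a monotone kinetics
$\tilde r$ with $\tilde r_{j^*}\ge r_{j^*}$, and $\tilde r_j=r_j$ for all
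$j\ne j^*$. It need not be small. Read backwards, with $r_{j^*}=0$, it is a
knockout. We say that $j^*$ \emph{promotes} $m'$, in symbols
$j^*\nearrow m'$, if
\begin{equation}\label{eq:promote}
 \tilde x(0)=x(0)\quad\Longrightarrow\quad
 \tilde x_{m'}(t)\ge x_{m'}(t)\quad\text{for } t\ge0
\end{equation}
holds for every monotone kinetics and every enhancement. Here $x$ and
$\tilde x$ solve \eqref{eq:ode} for $r$ and $\tilde r$, and
\eqref{eq:promote} is required as long as both exist and are positive.

Theorem~\ref{thm:crit} characterizes promotion by the stoichiometry.
Sequences of children take the place of the child selections of \cite{BF18}.
Theorems~\ref{thm:red} and~\ref{thm:und} show that promotion is undecidable,
and that the same is true for the sign of a mean flux on a stable periodic
solution. Theorem~\ref{thm:aut} removes the explicit time dependence.

Several ingredients are known. The passage from unknown kinetics to products
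of projections is due to Blanchini and Giordano \cite{BG14}, in the context of
stability. Reductions from probabilistic automata to problems on matrix
products were used by Blondel and Tsitsiklis \cite{BT00}; see \cite{Sw26} for
switched linear systems in continuous time. Those reductions may apply a whole
matrix in one step. A reaction only performs an update of rank one, and
unknown rates allow such updates in any order. Similarly, mass action networks
with \emph{prescribed} rate constants simulate Turing machines \cite{Fag17},
whereas a structural statement must hold for all rates. Our main task is
therefore a network in which no choice of rates can falsify a computation. We
solve it by mutual exclusion and acknowledgement, two ideas from asynchronous
circuit design, which we implement by annihilation reactions.

The paper is organized as follows. Section~\ref{sec:main} states the results,
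and section~\ref{sec:ex} illustrates them in the monomolecular case.
Section~\ref{sec:crit} proves the criterion. Section~\ref{sec:net} contains
the central construction, and section~\ref{sec:proofs} completes the proofs.
We discuss consequences and limitations in section~\ref{sec:disc}.

\section{Main results}\label{sec:main}

To each pair $m\vdash j$ we associate the matrices
\begin{equation}\label{eq:P}
 P_{jm}(s)=\id+s\,S^je_m^T,\qquad s\ge0,\quad 1+sS^j_m\ge0 .
\end{equation}
Let $\cP$ be the set of all finite products of such matrices, including the
identity. If the input $m$ is \emph{consumed} by $j$, that is $S^j_m<0$, the
largest admissible $s$ gives a projection
\begin{equation}\label{eq:proj}
 P_{jm}=\id+S^je_m^T/|S^j_m| .
\end{equation}
It runs reaction $j$, forwards or backwards, until the deviation of $x_m$ has
disappeared. A \emph{child sequence} is a finite sequence of pairs
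$m\vdash j$, with repetitions allowed.

\begin{thm}\label{thm:crit}
Assume that each metabolite which is an input of some reaction has a feed.
Then the following are equivalent.
\begin{itemize}
\item[(i)] $j^*\nearrow m'$.
\item[(ii)] Property \eqref{eq:promote} holds whenever both $r$ and its
enhancement $\tilde r$ are of modulated mass action type.
\item[(iii)] $e_{m'}^T P\,S^{j^*}\ge0$ for all $P\in\cP$.
\end{itemize}
If all inputs are consumed, it suffices to require (iii) for the products of
the projections \eqref{eq:proj} along child sequences.
\end{thm}

For time-dependent responses, therefore, mass action obeys the same theory as
general kinetics.

A \emph{probabilistic automaton} $\cA$ with $d$ states consists of two
rational row-stochastic $d\times d$ matrices $Q_1,Q_2$, a rational probability
vector $\pi$, a vector $f\in\{0,1\}^d$, and a rational cutpoint
$0<\lambda<1$. For a word $w=\sigma_1\dots\sigma_n$ in the letters $1,2$, with
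$n\ge0$, let $Q_w=Q_{\sigma_1}\cdots Q_{\sigma_n}$. The automaton is
\emph{empty} if
\begin{equation}\label{eq:empty}
 \pi^TQ_wf\le\lambda\quad\text{for all words } w .
\end{equation}
Emptiness is undecidable, by Nasu and Honda \cite{NH69}. We use two sharper
versions from Rote \cite[Theorems 6 and 3]{Rot24}, the first of which adapts
work of Hirvensalo. Emptiness is undecidable for $d=20$. It is also
undecidable for certain fixed $Q_1,Q_2,f,\lambda$ with $d=572$, when only
$\pi$ is given as input.

We call $Z$ an \emph{end product} if it is not an input of any reaction. The
vector $x'$ of the remaining concentrations then satisfies a closed system.
Steady states and periodic solutions always refer to $x'$. The \emph{yield} is
the production flux $\dot x_Z$, and the \emph{mean yield} is
$\lim_{t\to\infty}x_Z(t)/t$.

\begin{thm}\label{thm:red}
From an automaton $\cA$ with $d$ states one can compute a network $\cN(\cA)$
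with $2d+16$ metabolites, an end product $Z$, and a reaction $j^*:O\to Z$. The
network consists of feeds, reactions with a single input molecule, and seven
annihilations $X+Y\to0$. It has the following properties.
\begin{itemize}
\item[(i)] For each autonomous strictly monotone kinetics there is at most one
positive steady state. It is linearly stable, and the sensitivity of its yield
to the rate of $j^*$ is strictly positive. For each periodically modulated
mass action kinetics there is a positive periodic solution which attracts all
positive solutions exponentially.
\item[(ii)] If $\cA$ is empty, then $j^*\nearrow Z$. More generally, for every
monotone kinetics, every enhancement and arbitrary positive initial values,
\begin{equation}\label{eq:lower}
 \tilde x_Z(t)-x_Z(t)\ \ge\ -2\,|\tilde x(0)-x(0)|_1 .
\end{equation}
In particular no enhancement lowers the mean yield.
\item[(iii)] If $\cA$ is not empty, there is a periodically modulated mass
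action kinetics for which the mean yield strictly decreases when $k_{j^*}$ is
multiplied by $1+\varepsilon$, for all small $\varepsilon>0$.
\end{itemize}
\end{thm}

The output coefficients of $\cN(\cA)$ are rational. If integers are preferred,
multiply both sides of each reaction by their least common denominator. This
raises the reaction orders, but changes neither the projections
\eqref{eq:proj} nor properties (i)--(iii).

\begin{thm}\label{thm:und}
No algorithm decides whether $j^*\nearrow Z$ in a given network, and no
algorithm decides whether an enhancement of $j^*$ can lower the mean yield.
Both statements persist if the kinetics is restricted to any class of monotone
kinetics which contains periodically modulated mass action. They hold for the
networks $\cN(\cA)$ with $56$ metabolites. They also hold for one fixed
network in which only the output coefficients of a single reaction are given
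as input.
\end{thm}

Finally we let a second network supply the modulation. An \emph{upstream
extension} adds new metabolites, adds reactions among the new metabolites, and
attaches new metabolites as catalysts to both sides of the old reactions.

\begin{thm}\label{thm:aut}
One can compute two upstream extensions $\cN_1(\cA)$ and $\cN_2(\cA)$ of
$\cN(\cA)$. If $\cA$ is empty, then $j^*\nearrow Z$ in both. Otherwise the
following holds.
\begin{itemize}
\item[(i)] For mass action on $\cN_1(\cA)$, with suitable constant positive
coefficients and suitable positive initial values, an increase of $k_{j^*}$
lowers $x_Z(t)$ at some time $t>0$.
\item[(ii)] The network $\cN_2(\cA)$ has three additional metabolites. For a
suitable autonomous strictly monotone kinetics it has a periodic orbit.
Multiplication of $r_{j^*}$ by $1+\varepsilon$, for small $\varepsilon>0$,
lowers the mean yield of the solutions which start on this orbit.
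\end{itemize}
In particular it is undecidable, for autonomous mass action networks, whether
there are rate constants and initial values for which an increase of
$k_{j^*}$ lowers a given concentration at some time.
\end{thm}

\section{Two theoretical examples}\label{sec:ex}

We first record the steady-state response. Let $R=(r_{jm})$ be the rate matrix
at a nondegenerate steady state $x'$. Let $\zeta$ be the unique row vector
with
\begin{equation}\label{eq:adj}
 \zeta SR=0,\qquad \zeta_Z=1 .
\end{equation}
A unit increase of $r_{j^*}$ changes the concentrations by $\xi$ and the yield
by $\Delta$, to first order, where $SR\xi+S^{j^*}=\Delta\,e_Z$. Hence the
sensitivity of the yield is
\begin{equation}\label{eq:steady}
 \Delta=\zeta S^{j^*}.
\end{equation}

Our first example has feeds for $A,B,C$, and the reactions
\begin{equation}\label{eq:ex}
 j^*:A\to B,\quad A\to C,\quad B\to C,\quad B\to Z,\quad C\to Z,\quad C\to0 .
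\end{equation}
For strictly monotone kinetics, \eqref{eq:adj} gives
$0<\zeta_C<\zeta_A<\zeta_B<1$. Thus $\Delta=\zeta_B-\zeta_A$ is always
positive. However, the projections of $B\to C$, $C\to0$, $A\to C$, $C\to Z$,
applied in this order, map $S^{j^*}=e_B-e_A$ to $-e_Z$. By
theorem~\ref{thm:crit}, $j^*$ does not promote $Z$. The surplus of $B$ and the
deficit of $A$ can pass through $C$ at different times, and are then treated
differently.

Our second example is the class of all \emph{monomolecular} networks with
feeds. Their reactions are the edges of a directed graph on the metabolites
and one further vertex $0$.

\begin{prop}\label{prop:mono}
For monomolecular networks with feeds, $j^*\nearrow m'$ can be decided in
polynomial time. It is NP-hard to decide whether the steady-state sensitivity
\eqref{eq:steady} is negative for some strictly monotone kinetics.
\end{prop}

\begin{proof}
Put $e_0=0$ and write $S^{j^*}=e_b-e_a$. Each projection moves one unit vector
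along an edge and fixes the others. So a child sequence moves two tokens,
starting from $b$ and $a$, and the tokens cancel if they meet. Condition (iii)
of theorem~\ref{thm:crit} fails if and only if the token from $a$ can reach
$m'$ without any meeting. This is a reachability problem on $(M+1)^2$ pairs of
vertices.

The second claim rests on disjoint paths, which also govern the steady-state
theory of \cite{FM15}. Consider a directed graph with distinct vertices
$s_1,s_2,t_1,t_2$. It is NP-complete to decide whether there are
vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$
\cite{FHW80}. We may assume that each vertex can reach $t_1$ or $t_2$. Add
feeds and the reactions $t_1\to Z$, $t_2\to0$, $j^*:s_1\to s_2$. Linear
kinetics realizes all positive $r_{jm}$ at a positive steady state. By
\eqref{eq:adj}, $\zeta_m$ is the probability that the Markov chain with these
rates, started at $m$, is absorbed at $Z$. Moreover
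$\Delta=\zeta_{s_2}-\zeta_{s_1}$.

If disjoint paths exist, let the rates along them, and along $t_1\to Z$ and
$t_2\to0$, tend to infinity. Then $\Delta\to-1$. Conversely let
$\zeta_{s_1}>\zeta_{s_2}$. The vertices reachable from $s_1$ within
$\{\zeta\ge\zeta_{s_1}\}$ must include $Z$. Otherwise those among them with
maximal $\zeta$ would form a set which the chain cannot leave. In the same way
$0$ is reachable from $s_2$ within $\{\zeta\le\zeta_{s_2}\}$. The two paths
are disjoint.
\end{proof}

\section{Proof of theorem 2.1}\label{sec:crit}

Consider continuous functions $\rho_{jm}\ge0$ and the linear equation
\begin{equation}\label{eq:lin}
 \dot\xi=A(t)\xi,\qquad A(t)=\sum_{m\vdash j}\rho_{jm}(t)\,S^je_m^T .
\end{equation}
Its evolution operator $\Phi(t,s)$, $t\ge s$, lies in the closure of $\cP$.
Indeed
\[
 \prod_{m\vdash j}P_{jm}\big(h\rho_{jm}(t)\big)=\id+hA(t)+O(h^2),
\]
and all factors are admissible for small $h>0$. Convergence of the Euler
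scheme proves the claim.

If all inputs are consumed, each $P_{jm}(s)$ is a convex combination of $\id$
and $P_{jm}$. Then $\cP$ lies in the convex hull of the products of
projections. This proves the last sentence of the theorem.

\begin{proof}[Proof that (iii) implies (i)]
Let $\xi=\tilde x-x$, and put
\[
 \rho_{jm}(t)=\int_0^1r_{jm}\big(t,x(t)+\vartheta\xi(t)\big)\,d\vartheta,
 \qquad p(t)=(\tilde r_{j^*}-r_{j^*})\big(t,\tilde x(t)\big).
\]
These functions are nonnegative, and $\dot\xi=A(t)\xi+p(t)S^{j^*}$. Hence
\begin{equation}\label{eq:voc}
 \xi(t)=\Phi(t,0)\xi(0)+\int_0^t\Phi(t,s)S^{j^*}p(s)\,ds .
\end{equation}
By (iii), component $m'$ of the integrand is nonnegative.
\end{proof}

Clearly (i) implies (ii). For the remaining implication we temporarily admit
\emph{schedules}. These are bounded, piecewise continuous coefficients
$k_j\ge0$ in \eqref{eq:ma}, on a compact interval, together with a positive
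solution.

Any schedule can be \emph{smoothed}: extend $k$ periodically, mollify, and add
a small positive constant. This gives periodically modulated mass action, and
it preserves pointwise inequalities between coefficients. The smoothed
coefficients stay bounded and converge to $k$ in $L^1$. By Gronwall's
inequality the solutions converge uniformly. So do their first derivatives
with respect to the initial value and to a constant factor in front of
$k_{j^*}$, locally uniformly in these parameters.

\begin{lem}\label{lem:real}
Let $P\in\cP$ and a positive initial value be given. There are schedules whose
linearized evolution operators approximate $P$ arbitrarily well. They use only
feeds and the reactions which occur in the factors of $P$.
\end{lem}

\begin{proof}
Since $(S^je_m^T)^2=S^j_m\cdot S^je_m^T$, we have
\[
 \exp(\tau S^je_m^T)=P_{jm}(s),\qquad s=\int_0^\tau e^{S^j_mu}\,du .
\]
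As $\tau\ge0$ varies, $s$ takes all values $s\ge0$ with $1+sS^j_m>0$.
Schedules can be concatenated. It is therefore enough to approximate
$\exp(\tau S^je_m^T)$ from an arbitrary positive state.

Let $L$ be large. First use only feeds, to raise $x_m$ to $L$ and the other
inputs of $j$ to $L^2$. The linearized evolution of this stage is the
identity. Next let only $j$ act, for unit time, with flux
$r_j=\tau x_m/y^j_m$. More precisely, solve the linear equation
$\dot x=S^j\tau x_m/y^j_m$, and define $k_j(t)=r_j/x^{y^j}$ along this
solution. Then $x_m$ stays positive and of order $L$. The other inputs change
by $O(L)$, and no further concentration decreases. Mass action gives
$r_{jl}=y^j_lr_j/x_l$. Thus $r_{jm}=\tau$, and $r_{jl}=O(1/L)$ for $l\ne m$.
Let $L\to\infty$.
\end{proof}

\begin{proof}[Proof that (ii) implies (iii)]
Suppose $e_{m'}^TPS^{j^*}<0$. Lemma~\ref{lem:real} gives a schedule on $[0,T]$
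whose linearized evolution satisfies $e_{m'}^T\Phi(T,0)S^{j^*}<0$. Extend the
schedule and its solution backwards to a short interval $[-\eta,0]$, on which
$k_{j^*}=1$ and all other coefficients vanish. Now multiply $k_{j^*}$ by
$1+\varepsilon$ on $[-\eta,0]$, and keep $x(-\eta)$ fixed. For small $\eta>0$,
\begin{equation}\label{eq:neg}
 \partial_\varepsilon x_{m'}(T)\big|_{\varepsilon=0}
 =\int_{-\eta}^0e_{m'}^T\Phi(T,s)S^{j^*}\,x(s)^{y^{j^*}}\,ds\ <\ 0 .
\end{equation}
Fix a small $\varepsilon>0$ and smooth both schedules. After a shift of time
this contradicts (ii), and theorem~\ref{thm:crit} is proved.
\end{proof}

Suppose $j^*$ is not a feed and does not occur in the factors of $P$. Then
$k_{j^*}=0$ on $[0,T]$. In this case \eqref{eq:neg} is also the response to
multiplication of $k_{j^*}$ by $1+\varepsilon$ at \emph{all} times.

\section{A network for each automaton}\label{sec:net}

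Let $\cA$ be given, and put
\begin{equation}
 g=f-\lambda\one,\qquad \theta=\frac1{2(d+1)},\qquad \delta=\frac\theta{12}.
\end{equation}
Then $\cA$ is empty if and only if $\pi^TQ_wg\le0$ for all words $w$.

The metabolites of $\cN(\cA)$ are $Z,O,N,\bar N$, two \emph{banks}
$U=(U_1,\dots,U_d)$ and $V=(V_1,\dots,V_d)$, and twelve \emph{controls}
$C_{\mu\nu}$. The controls are indexed by ordered pairs of distinct
\emph{modes} $\mu,\nu\in\{0,1,2,3\}$. Each mode has a \emph{target} bank:
$W^0=W^1=W^2=V$ and $W^3=U$. We abbreviate
$G_\mu=\frac16\sum_{\nu\ne\mu}C_{\mu\nu}$. For $1\le i\le d$ and $\mu\ne\nu$
the reactions are
\begin{align}
 V_i&\longrightarrow G_0+(\tfrac12+\delta g_i)\,Z,\label{R1}\\
 V_i&\longrightarrow G_\sigma+\tfrac12\textstyle\sum_l(Q_\sigma)_{il}\,U_l,
 \qquad\sigma=1,2,\label{R2}\\
 U_i&\longrightarrow G_3+\tfrac12V_i,\label{R3}\\
 U_i&\longrightarrow N,\qquad V_i\longrightarrow N,\label{R4}\\
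 C_{\nu\mu}&\longrightarrow
 \tfrac1{d+1}\big(N+\textstyle\sum_lW^\mu_l\big),\label{R5}\\
 C_{\mu\nu}+C_{\nu\mu}&\longrightarrow0,\label{R6}\\
 \bar N&\longrightarrow Z,\qquad N+\bar N\longrightarrow0,\label{R7}\\
 O&\longrightarrow\textstyle\sum_l\pi_lU_l,\qquad
 j^*:\ O\longrightarrow Z.\label{R8}
\end{align}
In addition, each metabolite except $Z$ has a feed and an exit. All inputs are
consumed, and theorem~\ref{thm:crit} applies.

We evaluate criterion (iii) from the left. Start with the row vector $e_Z^T$,
and multiply it from the right by projections, one at a time. We call this a
\emph{run}. Time $n$ refers to the row vector after $n$ steps, and $[X]$
denotes its component at the metabolite $X$. A step $P_{jm}$ changes only the
component $m$:
\begin{equation}\label{eq:rules}
\begin{aligned}
 X\to\textstyle\sum_lp_lX_l&\quad\text{assigns}\quad
 [X]:=\textstyle\sum_lp_l[X_l],\\
 X+Y\to0&\quad\text{assigns}\quad [X]:=-[Y]\quad\text{or}\quad[Y]:=-[X].
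\end{aligned}
\end{equation}
In particular an exit assigns the value $0$. Always $[Z]=1$, and all other
values start at $0$. Since $S^{j^*}=e_Z-e_O$, we have $j^*\nearrow Z$ if and
only if $[O]\le1$ in every run.

\begin{prop}\label{prop:run}
If $\cA$ is empty, then $[O]\le1$ in every run. Otherwise some run which does
not use $j^*$ reaches $[O]>1$.
\end{prop}

We prove the second claim first, because it explains the design. Use
\eqref{R7} to obtain $[N]=-1$. To \emph{execute} mode $\mu$, set all entries
of $W^\mu$ to $-1$ by \eqref{R4}. For each $\nu\ne\mu$, obtain
$[C_{\nu\mu}]=-1$ from \eqref{R5}, and then $[C_{\mu\nu}]=1$ from \eqref{R6}.
Now $[G_\mu]=\frac12$. Finally assign all entries of $W^\mu$ by those
reactions \eqref{R1}--\eqref{R3} which contain $G_\mu$.

Given a word $w$, execute the modes $0,3$. Then execute $\sigma,3$ for each
letter $\sigma$ of $w$, from right to left. The result is
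\[
 [U]=\one+\delta\,2^{-2|w|-1}Q_wg .
\]
If $\pi^TQ_wg>0$, the first reaction of \eqref{R8} now gives $[O]>1$.

For the first claim we must control arbitrary runs. A run may skip entries,
keep old entries, or apply different letters to different entries. We show
that it gains nothing in this way. By induction, all runs satisfy
\begin{equation}\label{eq:box}
 [\bar N]\in[0,1],\quad [N]\in[-1,0],\quad [C_{\mu\nu}]\in[-1,1],\quad
 [U_i],[V_i],[O]\in[-1,1+\delta].
\end{equation}
The induction uses that any value assigned by \eqref{R5} is at most
\begin{equation}\label{eq:ack}
 d(1+\delta)/(d+1)\le1-\theta .
\end{equation}

Call a control \emph{high} if its value exceeds $1-\theta$, and \emph{low} if
its value is below $-1+\theta$. Mode $\mu$ is \emph{active} if all three
controls $C_{\mu\nu}$ are high. Call a value in a bank \emph{valid} if it
exceeds $1-\delta$.

\begin{lem}\label{lem:guard}
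Assume \eqref{eq:box}. A step which assigns a valid value to a bank entry uses
one of the reactions \eqref{R1}--\eqref{R3}, and the mode of that reaction is
active.
\end{lem}

\begin{proof}
Exits and \eqref{R4} assign nonpositive values. The reactions of mode $\mu$
assign at most $[G_\mu]+\frac12+\delta$. A valid value therefore requires
$\sum_\nu[C_{\mu\nu}]>3-12\delta=3-\theta$. Each of the three terms is at most
$1$, so each exceeds $1-\theta$.
\end{proof}

\begin{lem}[Mutual exclusion]\label{lem:mutex}
Let $\mu\ne\nu$. Suppose mode $\nu$ is active at time $n$, and mode $\mu$ is
active at time $n'\ge n$. Then all entries of $W^\mu$ are negative at some
time $n''$ with $n<n''\le n'$.
\end{lem}

\begin{proof}
Write $C=C_{\mu\nu}$ and $C'=C_{\nu\mu}$. By \eqref{eq:ack}, a high value can
be assigned to one of them only by \eqref{R6}, and the other one is then low.
Hence they are never both high.

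At time $n$, the control $C'$ is high. So $C$ is not high, and $C'$ is not
low. At time $n'$, the control $C$ is high. Let $n''\in(n,n']$ be the first
time after $n$ at which $C$ is high or $C'$ is low. Step $n''$ cannot make $C$
high, because $C'$ was not low before it. So this step makes $C'$ low. It is
not an exit. It is not \eqref{R6}, because $C$ was not high. Hence it is
\eqref{R5}, and
\[
 [N]+\textstyle\sum_l[W^\mu_l]<-(d+1)+\tfrac12 .
\]
All $d+1$ terms are at least $-1$. Therefore all are below $-\frac12$.
\end{proof}

Let $\mathcal D$ be the set of all vectors $2^{-l}Q_wg$, for integers $l\ge0$
and words $w$. Each $u\in\mathcal D$ satisfies $|u_i|\le1$. So a value which
is not valid is at most $1+\delta u_i$, for every $u\in\mathcal D$ and every
$i$.

\begin{lem}[Coherence]\label{lem:coh}
For each run, each time $n$ and each bank $W$, there is a single
$u\in\mathcal D$ such that $[W]\le\one+\delta u$, componentwise, at time $n$.
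\end{lem}

\begin{proof}
We use induction on $n$, for both banks together. Only the set $I$ of entries
which are valid at time $n$ needs attention. If $I$ is empty, as it is for
$n=0$, take $u=g$.

For $i\in I$, let $n_i\le n$ be the last step which assigned a value to $W_i$.
By lemma~\ref{lem:guard}, this step belongs to a mode $\mu_i$ with target $W$,
which is active at time $n_i$. Let $n_-$ and $n_+$ be the smallest and the
largest $n_i$. One entry of $W$ is valid throughout $[n_-,n]$. Hence $W$ is
never entirely negative during that interval.

By lemma~\ref{lem:mutex}, no mode other than $\mu_i$ can then be active during
$[n_-,n_i]$. Consequently all $\mu_i$ equal the mode $\mu$ of step $n_-$, and
no other mode is active during $[n_-,n_+]$.

If $\mu=0$, then \eqref{R1} gives $[W_i]\le1+\delta g_i$ for $i\in I$, and we
take $u=g$. Otherwise mode $\mu$ reads the other bank $W'$. By induction,
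$[W']\le\one+\delta u'$ at time $n_--1$, for some $u'\in\mathcal D$. The modes
with target $W'$ differ from $\mu$. By lemma~\ref{lem:guard}, no valid value
is assigned to $W'$ during $[n_-,n_+]$. The same bound on $[W']$ therefore
holds throughout this interval. With $Q_3=\id$ we obtain
\[
 [W_i]\le\tfrac12+\tfrac12\big(Q_\mu(\one+\delta u')\big)_i
 =1+\tfrac\delta2(Q_\mu u')_i,\qquad i\in I .
\]
Thus $u=\frac12Q_\mu u'\in\mathcal D$ has the required property.
\end{proof}

Now let $\cA$ be empty. Any value assigned to $O$ is $0$, or $1$, or
$\pi^T[U]$. By lemma~\ref{lem:coh}, $\pi^T[U]\le1+\delta\pi^Tu\le1$. This
completes the proof of proposition~\ref{prop:run}.

\section{Proofs of theorems 2.2--2.4}\label{sec:proofs}

For the network $\cN(\cA)$ and any equation \eqref{eq:lin}, the row
$e_Z^T\Phi(t,s)$ lies in the closed convex hull of the rows reached by runs.
See section~\ref{sec:crit}. In particular it satisfies the bounds
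\eqref{eq:box}.

\begin{proof}[Proof of theorem~\ref{thm:red}(i)]
Delete the row and the column of $Z$ from $A(t)$. In each column $S^j$, for
each input $m$, the absolute values of the entries outside $m$ and $Z$ sum to
at most $|S^j_m|$. For exits this sum is zero. Hence solutions of
\eqref{eq:lin} satisfy
\begin{equation}\label{eq:contr}
 \frac{d}{dt}|\xi'|_1\le-\rho_{\min}(t)\,|\xi'|_1
\end{equation}
almost everywhere, where $\rho_{\min}$ is the smallest $\rho_{jm}$ among the
exits. This applies both to linearizations and to differences of solutions. It
proves uniqueness and linear stability of steady states.

For periodically modulated mass action, the closed positive orthant is forward
invariant, and $|x'|_1$ grows at most linearly. By \eqref{eq:contr}, the
period map is a contraction of that orthant. Its fixed point gives the
attracting periodic solution, which is positive because all feeds are.

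It remains to show that $\Delta=1-\zeta_O$ in \eqref{eq:steady} is positive.
By linear stability, $\zeta=\lim_{t\to\infty}e_Z^T\exp(tSR)$. So $\zeta$
satisfies \eqref{eq:box}, and we write $[X]=\zeta_X$. Equation \eqref{eq:adj}
says that each $[X]$, $X\ne Z$, is a convex combination, with positive
weights, of all the values which the rules \eqref{eq:rules} would assign to
$X$.

If $C_{\nu\mu}$ is high, then all values assigned to $C_{\mu\nu}$ are at most
$1-\theta$. Hence at most one mode is active. Suppose $[U_i]>1$. Then the
value assigned by \eqref{R3} exceeds $1$. So mode $3$ is active, by
lemma~\ref{lem:guard}, and $[V_i]>1$. In turn one of the modes $0,1,2$ is
active, which is impossible. Therefore $\pi^T[U]\le1$. The exit of $O$ has
positive weight, and we conclude $[O]<1$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:red}(ii)]
Multiply \eqref{eq:voc} by $e_Z^T$. The integrand is nonnegative by
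proposition~\ref{prop:run}. By \eqref{eq:box}, the first term is at least
$-(1+\delta)|\xi(0)|_1$. This proves \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:red}(iii)]
Proposition~\ref{prop:run} gives a product $P$ of projections, without $j^*$,
such that $e_Z^TPS^{j^*}<0$. Take the schedule on $[-\eta,T]$ from
section~\ref{sec:crit}, and let $a=x'(-\eta)$. Append a stage of length $L$ in
which only the exits act, with coefficient $1$. This stage multiplies $x'$ by
$e^{-L}$. For large $L$, a final stage with feeds alone returns $x'$ to $a$.
Extend the whole schedule periodically.

Multiply $k_{j^*}$ by $1+\varepsilon$ at all times. Let $F(\varepsilon,x')$ be
the period map, and let $Y(\varepsilon,x')$ be the increase of $x_Z$ during
one period. The last two stages produce no $Z$. So $Y$ does not depend on $L$,
and $\partial_\varepsilon Y(0,a)<0$ by \eqref{eq:neg}. Moreover $F(0,a)=a$,
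and both partial derivatives of $F$ at $(0,a)$ are $O(e^{-L})$. Along the
branch of fixed points of $F(\varepsilon,\cdot)$, the derivative of $Y$ at
$\varepsilon=0$ is
\begin{equation}\label{eq:dY}
 \partial_\varepsilon Y+\partial_{x'}Y\,(\id-\partial_{x'}F)^{-1}\,
 \partial_\varepsilon F .
\end{equation}
Fix $L$ so large that this number is negative.

Smoothing changes $F$ and $Y$ arbitrarily little in $C^1$, near $(0,a)$. The
fixed point and the sign of \eqref{eq:dY} therefore persist. By (i), all
positive solutions have the mean yield of this periodic solution.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:und}]
If $\cA$ is empty, then $j^*\nearrow Z$, and no enhancement lowers the mean
yield, for any monotone kinetics. Otherwise theorem~\ref{thm:red}(iii) lowers
the mean yield within periodically modulated mass action. For equal initial
values we then have $\tilde x_Z-x_Z\to-\infty$, so \eqref{eq:promote} fails as
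well. An algorithm for either question would thus decide emptiness. The case
$d=20$ gives $56$ metabolites. In the case $d=572$ only $\pi$ varies, and
$\pi$ enters only the first reaction of \eqref{R8}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:aut}]
In an upstream extension, the new concentrations satisfy a closed system which
does not involve $j^*$. For equal initial values they coincide in the two
solutions of \eqref{eq:promote}. Inserting them into the old rates gives a
time-dependent monotone kinetics of $\cN(\cA)$, and an enhancement. Hence
$j^*\nearrow Z$ holds in every upstream extension if $\cA$ is empty. We now
construct the two extensions, and verify (i) and (ii) for nonempty $\cA$.

For (i) we use the universal differential equation of Bournez and Pouly
\cite{BP20}: \emph{there is a fixed polynomial vector field $p$, with rational
coefficients, such that for every continuous $\varphi:\mathbb R\to\mathbb R$
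and every $\epsilon>0$, some global solution of $\dot v=p(v)$ satisfies
$|v_1-\varphi|\le\epsilon$.}

We turn this equation into a network by the dual-rail method; compare
\cite{Fag17}. Write $p_i(a-b)=p_i^+(a,b)-p_i^-(a,b)$, where the polynomials
$p_i^\pm$ have nonnegative coefficients. Consider
\begin{equation}\label{eq:gen}
\begin{aligned}
 \dot a_i&=p_i^+-a_ib_i\,(p_i^++p_i^-),\\
 \dot b_i&=p_i^--a_ib_i\,(p_i^++p_i^-),\\
 \dot h&=h\,p_1^+-h\,p_1^- .
\end{aligned}
\end{equation}
Each negative monomial contains the variable on the left. Hence \eqref{eq:gen}
is a mass action system, with one reaction for each signed monomial of each
equation.

Given a global solution $v$, choose positive initial values with $a-b=v$ and
$h=e^{v_1}$. These relations, and positivity, persist. On a compact interval
with $|v_i|\le K$, the inequality $a_i\ge K+1$ implies $a_ib_i\ge1$, and hence
$\dot a_i\le0$. So the solution of \eqref{eq:gen} exists for all later times.
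Thus $h$ can approximate any positive continuous function uniformly on a
compact interval.

To obtain $\cN_1(\cA)$, take one copy of \eqref{eq:gen} for each reaction $j$
of $\cN(\cA)$, and attach its metabolite $h_j$ to $j$ as a catalyst. With rate
constant $1$, the rate of $j$ becomes $h_j(t)\,x^{y^j}$. Let $k$ be a smoothed
schedule on $[-\eta,T]$ with $\partial_\varepsilon x_Z(T)<0$, where
$1+\varepsilon$ multiplies $k_{j^*}$ at all times. It exists by
proposition~\ref{prop:run} and the end of section~\ref{sec:crit}. Choose the
upstream initial values so that each $h_j$ is uniformly close to $k_j$. The
inequality persists, and (i) follows.

For (ii), add metabolites $H_1,H_2,H_3$ and the reactions
\begin{equation}\label{eq:clock}
 H_1+H_2\to2H_2,\qquad H_2+H_3\to2H_3,\qquad H_3+H_1\to2H_1 .
\end{equation}
Attach all three as catalysts to each old reaction. This defines $\cN_2(\cA)$.
Let $k$ be the periodic modulation of theorem~\ref{thm:red}(iii). Under mass
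action with equal rate constants, \eqref{eq:clock} conserves $h_1+h_2+h_3$ and
$h_1h_2h_3$. So it has a nonconstant positive periodic orbit $h(t)$ in the
plane $h_1+h_2+h_3=1$. Choose the common rate constant so that the minimal
period of $h$ equals the period of $k$.

The orbit is an embedded circle. Hence there are smooth functions $\varphi_j$
on $\mathbb R^3$, with compact support, such that
$h_1h_2h_3\,e^{\varphi_j(h)}=k_j(t)$ along it. Put
\[
 r_j(x,h)=x^{y^j}\,h_1h_2h_3\,
 \exp\big(\varphi_j(h)+K(h_1+h_2+h_3-1)\big).
\]
For $K>\max_j\sup|\nabla\varphi_j|$ this autonomous kinetics is strictly
monotone. Along $h(t)$ it coincides with \eqref{eq:ma}.
Theorem~\ref{thm:red}(i) and (iii) now prove (ii).
\end{proof}

\section{Conclusions and discussion}\label{sec:disc}

The qualitative questions of structural sensitivity analysis differ sharply in
difficulty.
\begin{itemize}
\item Whether a steady-state response vanishes can be decided efficiently
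\cite{BF18}.
\item The sign of a steady-state response is a question on rational functions,
and is decidable by quantifier elimination. By proposition~\ref{prop:mono} it
is NP-hard already for monomolecular networks.
\item The sign of a time-dependent response has an exact structural criterion.
The criterion is decidable in polynomial time for monomolecular networks, and
undecidable for multimolecular networks.
\end{itemize}

A failure of promotion in $\cN(\cA)$ has a finite certificate, namely a child
sequence. Promotion itself therefore cannot always have a finite certificate
which an algorithm can check. Otherwise a simultaneous search for both
certificates would contradict theorem~\ref{thm:und}. Thus every sufficient
condition by rational polyhedral cones, by network motifs, or by other
checkable data must miss some networks. Similarly, no computable function of
the network bounds the length of the shortest violating child sequence.

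The obstruction does not come from chaos or multistability. The networks
$\cN(\cA)$ are contractive in the $\ell^1$ norm, and their steady-state theory
always gives the same positive answer. The difficulty lies in the order in
which reactions can act on a surplus and on a deficit.

Our results have limits. The stoichiometry of $\cN(\cA)$ is designed for the
proof, and the negative responses which we construct are very small. With
integer coefficients the reactions have high order, and we have not proved
undecidability for networks with at most two molecules on each side. Our proof
also needs a reference solution along which the linearization varies in time.
Suppose instead that the network starts at a stable steady state, with
constant rates, and that $j^*$ is then perturbed. We do not know whether the
sign of the resulting transient is decidable.

\end{document}
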